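\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\bdc}{\overline{dc}}
\newcommand{\Det}{\mathit{Det}}
\newcommand{\Dual}{\mathit{Dual}}
\newcommand{\sDual}{\mathcal{D}\mathit{ual}}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\tdet}{det}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Degenerate duals and the determinant]
{Degenerate duals and the determinant: short proofs of the theorems of
Landsberg, Manivel and Ressayre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg, Manivel and Ressayre proved that the $m\times m$ permanent has
border determinantal complexity at least $m^2/2$. They also proved that
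their scheme of hypersurfaces with degenerate duals is smooth at the
determinant, and has the orbit closure of the determinant as a component.
We give short proofs of both results. The first comes down to a triangular
matrix with diagonal entries $0$ and $1$. The second comes down to one
minor of the Hessian along one family of diagonal matrices, and needs
neither immanants nor characters of symmetric groups.
\end{abstract}

\maketitle

\section{Introduction}

Valiant's problem \cite{Va} asks how large a matrix of affine linear forms
must be if its determinant is the permanent $\perm_m$ of size $m$.
Mulmuley and Sohoni \cite{MS} introduced a version that allows limits. Let
$$\Det_n=\overline{GL_{n^2}\cdot[\tdet_n]}\subset\PP(S^nM_n(\CC)^*).$$
For a form $P$ of degree $d$, let $\bdc(P)$ be the least $n\ge d$ such that
$[\ell^{n-d}P]\in\Det_n$. Here the variables of $P$ and, if $n>d$, the new
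variable $\ell$ are identified with independent linear forms on $M_n(\CC)$.

The paper \cite{LMR} of Landsberg, Manivel and Ressayre designates two
statements as main results, and we prove both. The first
\cite[Theorem 1.0.1]{LMR} extends to limits the bound of Mignon and
Ressayre \cite{MR}.

\begin{theorem}\label{th:perm}
For every $m\geq 1$, one has $\bdc(\perm_m)\ge m^2/2$.
\end{theorem}

The second \cite[Theorems 3.1.1 and 1.0.2]{LMR} describes $\Det_n$ near
$[\tdet_n]$. Let $\Dual_{k,d,N}$ be the closure of the set of irreducible
hypersurfaces $Z(P)\subset\PP^{N-1}$ of degree $d$ whose dual variety
$Z(P)^*$ has dimension at most $k$. In \S\ref{sec:eq} we recall the
equations found in \cite{LMR} for this variety. They define a scheme
$\sDual_{k,d,N}$. For $(k,d,N)=(2n-2,n,n^2)$, let $U_n$ be the span of
those equations that are attached to flags, and let
$\cZ_n\supset\sDual_{2n-2,n,n^2}$ be the scheme defined by $U_n$.

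\begin{theorem}\label{th:smooth}
Let $n\ge3$.
\begin{enumerate}
\item The space $U_n$ consists of equations of degree $2n(n-1)$ for
$\Det_n$. It is an irreducible $GL_{n^2}$-module of highest weight
$$2n(n-1)(n-2)\,\omega_1+(2n^2-4n-1)\,\omega_2+2\,\omega_{2n+1}.$$
\item Each of $\cZ_n$, $\sDual_{2n-2,n,n^2}$ and $\Dual_{2n-2,n,n^2}$ is
smooth at $[\tdet_n]$ and has $\Det_n$ as an irreducible component.
\end{enumerate}
\end{theorem}

For $n\le2$, the variety $\Det_n$ is the whole projective space. The degree
and weight in (1) agree with \cite[Theorem 2.3.1]{LMR}. In
\cite[Theorem 1.0.2]{LMR}, a factor $2$ is missing from the degree and from
the coefficient of $\omega_1$.

\medskip
The original proof of Theorem \ref{th:perm} uses the equations just
mentioned and a lemma on the padded forms $\ell^{n-d}P$. The simplest
earlier proof we know is due to Ju \cite[Theorem 1.2, Corollary 3.1]{Ju}.
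Ju approximates a zero of $P$ by zeros of nearby determinants, finds a
large linear space through each of them, passes to a limit in a
Grassmannian, and deduces that the Hessian of $P$ has small rank. Both
proofs then need the Hessian of the permanent to be invertible at one of
its zeros, which is the content of \cite[Lemmas 3.6 and 3.7]{MR}. We use
the Hessian bound and the zero chosen in \cite{MR}, and the approximation
step found in \cite{Ju}. The linear spaces are not needed. In place of the
two lemmas of \cite{MR}, we write the Hessian as a difference of two
Kronecker squares, after which its invertibility can be read off. For large
$m$ better bounds are now available, by longer arguments; see
\cite[\S1.1.1 and Theorem 1.3]{Ju} and \cite{OA}.

The larger simplification concerns Theorem \ref{th:smooth}. The only
earlier proof we know is that of \cite[\S\S3.3--3.4]{LMR}. There the
Zariski tangent space is decomposed by the Cauchy formula, and each summand
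is tested on an immanant. Expanding the Hessians of the immanants gives
four-term relations for characters of $\mathfrak S_n$, which are solved by
induction on cycle types. From \cite[\S3.3]{LMR} we keep the idea of adding
one kernel vector $X$ to a subspace on which the Hessian is nondegenerate.
We apply it at the matrices $w_t=\diag(t,1,\dots,1,0)$, and find that every
tangent vector $\pi$ satisfies
$$2\pi(w_t)+t\,\partial_X^2\pi(w_t)=0.$$
At $t=0$ this says that $\pi$ vanishes on matrices of rank $n-2$, and such
forms are tangent to the orbit. The argument uses only the equations in
$U_n$. It also covers $n=3$, where the four-term relations, which involve
four distinct indices, are not available.

\section{Hessians and degenerate duals}

\subsection{Limits of determinants}
For a polynomial $P$ on a complex vector space, write $\partial_XP$ for its
derivative in the direction $X$, and
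$H_{P,w}(X,Y)=\partial_X\partial_YP(w)$ for its Hessian at $w$. The matrix
units are denoted $E_{ij}$.

\begin{lemma}\label{lem:rank}
If $P$ is a nonzero form with $\bdc(P)=n$, then $\rank H_{P,w}\le2n$ at
every zero $w$ of $P$.
\end{lemma}

\begin{proof}
First let $P=\tdet_n$. Multiplying on the left by an invertible matrix, we
may assume that the last row of $w$ is zero. Expansion along that row shows
that the quadratic part of $Y\mapsto\det(w+Y)$ is a sum of $n$ products of
two linear forms, so it has rank at most $2n$. By the chain rule, the bound
also holds at every zero of $\tdet_n\circ\alpha$, for any affine map
$\alpha$ to $M_n(\CC)$.

In general, $\ell^{n-d}P$ is a limit of forms in
$GL_{n^2}\cdot\tdet_n$, because this orbit is stable under nonzero scalars
and its Zariski and Euclidean closures agree. Setting $\ell=1$ and the
unused variables equal to zero, we get $P=\lim P_j$, where
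$P_j=\tdet_n\circ\alpha_j$ with $\alpha_j$ affine. Choose a line through
$w$ on which $P$ is not identically zero. By continuity of roots (Hurwitz's
theorem), for large $j$ there are zeros $w_j$ of $P_j$ on this line with
$w_j\to w$. Hence $H_{P,w}=\lim H_{P_j,w_j}$ has rank at most $2n$.
\end{proof}

For $P$ irreducible of degree at least two, Katz's formula
\cite[Chapter 1]{GKZ} reads $\dim Z(P)^*=\rank H_{P,w}-2$, where $w$ is a
general zero of $P$. We need it only to translate statements on Hessians
into statements on dual varieties. For instance, it turns Lemma
\ref{lem:rank} into $\bdc(P)\ge(\dim Z(P)^*+2)/2$, which implies
\cite[Theorem 1.0.3]{LMR}.

\subsection{The Hessian of the permanent}
Let $J$ be the $m\times m$ matrix with all entries equal to $1$.

\begin{lemma}\label{lem:perm}
For $m\ge3$, the permanent vanishes at $w=J-mE_{11}$, and its Hessian at
$w$ is invertible.
\end{lemma}

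\begin{proof}
Let $A=J-I$. Its eigenvalues are $m-1$ and $-1$, so it is invertible. Let
$B$ be obtained from $A$ by replacing the first row and column by zeros,
and put $C=A^{-1}B$.

The value of $\partial^2\perm_m/\partial x_{ij}\partial x_{kl}$ at $J$ is
$(m-2)!$ if $i\ne k$ and $j\ne l$, and is zero otherwise. Thus
$H_{\perm_m,J}=(m-2)!\,A\otimes A$. If $Y'$ denotes $Y$ without its first
row and column, then
$$\perm_m(Y-mE_{11})=\perm_m(Y)-m\perm_{m-1}(Y').$$
Taking values and Hessians at $Y=J$ gives $\perm_m(w)=0$ and
\begin{align*}
H_{\perm_m,w}&=(m-2)!\,A\otimes A-m\,(m-3)!\,B\otimes B\\
&=(m-3)!\,(A\otimes A)\bigl((m-2)I-m\,C\otimes C\bigr).
\end{align*}
Let $\mathbf 1=e_1+\dots+e_m$. We have $Be_1=0$ and
$B\mathbf 1=(m-2)Ae_1$, while $A$ and $B$ both act as $-1$ on $e_i-e_2$ for
$i\geq3$. Therefore
$$Ce_1=0,\qquad C\mathbf 1=(m-2)e_1,\qquad
C(e_i-e_2)=e_i-e_2\quad(3\le i\le m).$$
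In the basis $e_1,\mathbf 1,e_3-e_2,\dots,e_m-e_2$, the matrix $C$ is
triangular with diagonal entries $0$ and $1$. So every eigenvalue of
$(m-2)I-m\,C\otimes C$ is $m-2$ or $-2$, and neither is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:perm}]
For $m\ge3$ the two lemmas give $m^2\le2\,\bdc(\perm_m)$. For $m\le2$ we
have $\bdc(\perm_m)\ge m\ge m^2/2$.
\end{proof}

\subsection{The equations and their weight}\label{sec:eq}
Let $\dim W=N$, $d\ge3$ and $0\le k\le N-3$, and put $r=(k+2)(d-2)-1$. For
$P\in S^dW^*$ and a sequence $F=(f_1,\dots,f_{k+3})$ of independent vectors
of $W$, set
$$Q_{P,F}=\det\bigl(\partial_{f_i}\partial_{f_j}P\bigr)_{1\le i,j\le k+3}.$$
The rational function $Q_{P,F}/P$ is homogeneous of degree $r-1$. For
$v,u\in W$ define
\begin{equation}\label{eq:R}
R_{F,v,u}(P)=\frac{P(v)^{r+1}}{r!}\;
\partial_u^r\Bigl(\frac{Q_{P,F}}{P}\Bigr)(v).
\end{equation}
By the quotient rule, this is a homogeneous polynomial of degree
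$(k+3)+r=(k+2)(d-1)$ in the coefficients of $P$. Formula \eqref{eq:R}
computes its value for $P$ with coefficients in any commutative
$\CC$-algebra, provided $P(v)$ is a unit.

The polynomial \eqref{eq:R} is $P(v)^{r+1}$ times the coefficient of $y^r$
in $(Q_{P,F}/P)(v+yu)$, so it is equation (2) of \cite[\S2.2]{LMR}. The
scheme $\sDual_{k,d,N}\subset\PP(S^dW^*)$ is defined by all the
$R_{F,v,u}$. The equations \emph{attached to flags} are the
$R_F:=R_{F,f_1,f_2}$.

A homogeneous rational function of degree $r-1$ is a polynomial exactly
when all its derivatives of order $r$ vanish. So $[P]$ lies on
$\sDual_{k,d,N}$ if and only if $P$ divides every $Q_{P,F}$. For
irreducible $P$ this means that $\rank H_{P,w}\le k+2$ at all zeros $w$,
that is, $\dim Z(P)^*\le k$. Since $\tdet_n$ is irreducible, Lemma
\ref{lem:rank} gives
\begin{equation}\label{eq:chain}
\Det_n\subset\Dual_{2n-2,n,n^2}\subset\sDual_{2n-2,n,n^2}\subset\cZ_n.
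\end{equation}

For $g\in GL(W)$ we have $R_F(P\circ g)=R_{gF}(P)$. Hence the span of the
$R_F$ is a $GL(W)$-module, generated by any one of them. The next lemma
follows \cite[\S2.3]{LMR} and is used only for part (1) of Theorem
\ref{th:smooth}.

\begin{lemma}\label{lem:weight}
The span of the $R_F$, if nonzero, is irreducible of highest weight
$(d-1)(r+1)\,\omega_1+r\,\omega_2+2\,\omega_{k+3}$.
\end{lemma}

\begin{proof}
Adding to $f_j$ a multiple of $f_i$, with $i<j$, does not change
$\phi=Q_{P,F}/P$. So it does not change $R_F$ when $j\geq 3$. For $j=2$,
assume $P(f_1)\neq0$ and write $\phi(f_1+yf_2)=\sum_a\phi_ay^a$. By
homogeneity,
$$\phi\bigl(f_1+y(f_2+cf_1)\bigr)=\sum_a\phi_a\,y^a(1+cy)^{r-1-a}.$$
The terms with $a<r$ are polynomials of degree less than $r$, so the
coefficient of $y^r$ is still $\phi_r$, and again $R_F$ is unchanged.
Finally, replacing each $f_i$ by $t_if_i$ multiplies $R_F$ by
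$t_1^{d(r+1)-1}\,t_2^{r}\,(t_1\cdots t_{k+3})^2$. Thus $R_F$ is a highest
weight vector of the stated weight.
\end{proof}

\section{Deformations of the determinant}

\subsection{Tangent vectors vanish in corank two}
Let $W=M_n(\CC)$ with $n\ge3$, and let $D=\CC[\ep]/(\ep^2)$. The affine
Zariski tangent space of $\cZ_n$ at $[\tdet_n]$ is
$$T=\{\pi\in S^nW^*\mid R_F(\tdet_n+\ep\pi)=0\text{ for all }F\}.$$
It is stable under $GL_n\times GL_n$, acting on $W$ by left and right
multiplication, because this group preserves $\cZ_n$ and $[\tdet_n]$.

\begin{proposition}\label{prop:key}
Every $\pi\in T$ vanishes on all matrices of rank $n-2$.
\end{proposition}

\begin{proof}
Let $P=\tdet_n+\ep\pi$. Fix $t\in\CC^*$ and put
$$w=\diag(t,1,\dots,1,0),\qquad u=E_{nn},\qquad X=E_{12}+E_{21}.$$
For $s\in\CC$, consider the sequence of $2n+1$ independent matrices
$$F_s=(w+su,\ u,\ E_{1n},E_{n1},\ \dots,\ E_{n-1,n},E_{n,n-1},\ X).$$
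The polynomial $Q=Q_{P,F_s}$ does not depend on $s$.

We first show that $Q$ vanishes at the zero of $P$ obtained by moving $w$
in the direction $u$. Consider the elements
$$p(s)=P(w+su)=ts+\ep\,\pi(w+su),\qquad q(s)=Q(w+su)$$
of $D[s]$. In $D[s,s^{-1}]$ the element $p$ is a unit plus a nilpotent,
hence a unit, so $q/p$ is a Laurent polynomial. By \eqref{eq:R}, the
equations $R_{F_s}(P)=0$ say that its $r$-th derivative vanishes at every
$s\in\CC^*$. Therefore $q/p$ contains no negative power of $s$, and $p$
divides $q$ in $D[s]$. Now $\sigma=-\ep\,\pi(w)/t$ is a root of $p$, so
$$Q(z)=0,\qquad\text{where } z=w+\sigma u=\diag(t,1,\dots,1,\sigma).$$

Next we compute $Q(z)$. It is the determinant of the Gram matrix $G$ of
$H_{P,z}$ on $F_0$. Modulo $\ep$, this is the Gram matrix of
$H_{\tdet_n,w}$. For
$$Y=aw+bu+\sum_{i<n}(c_iE_{in}+c_i'E_{ni})+yX,$$
expansion along the last row shows that the quadratic part of $\det(w+Y)$
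is
$$(n-1)t\,ab-c_1c_1'-t\sum_{i=2}^{n-1}c_ic_i'.$$
This form is nondegenerate in the first $2n$ coordinates and does not
involve $y$. So the upper left $2n\times2n$ block $G'$ of $G$ is invertible
over $D$, and the last row and column of $G$ are multiples of $\ep$. As
$\ep^2=0$, we get $Q(z)=\det(G')\,H_{P,z}(X,X)$. Hence $H_{P,z}(X,X)=0$.

Finally, $P(z+yX)=(t-y^2)\sigma+\ep\,\pi(w+yX)$, so that
$H_{P,z}(X,X)=-2\sigma+\ep\,\partial_X^2\pi(w)$. Substituting the value of
$\sigma$ gives
$$2\pi(w)+t\,\partial_X^2\pi(w)=0.$$
The left side is a polynomial in $t$ that vanishes for all $t\ne0$, and so
also for $t=0$. Thus $\pi$ vanishes at $\diag(0,1,\dots,1,0)$. The
proposition follows because $T$ is stable under $GL_n\times GL_n$.
\end{proof}

\subsection{The tangent space to the orbit}
The affine tangent space $T_0=\mathfrak{gl}(W)\cdot\tdet_n$ to the orbit of
$[\tdet_n]$ is spanned by the forms
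$x_{ij}\,\partial\tdet_n/\partial x_{kl}$. It too is stable under
$GL_n\times GL_n$. Given Proposition \ref{prop:key}, the following lemma is
a special case of the classical description of determinantal ideals (see
\cite{DEP}). We include the standard argument.

\begin{lemma}\label{lem:orbit}
One has $T\subset T_0$.
\end{lemma}

\begin{proof}
By complete reducibility, the $GL_n\times GL_n$-module $T$ is generated by
its highest weight vectors. So it suffices to treat a nonzero $\pi\in T$
that is an eigenvector of all substitutions $M\mapsto LMU$, with $L$ lower
triangular, $U$ upper triangular, and both invertible.

Let $\Delta_i$ be the upper left $i\times i$ minor, an irreducible
polynomial. By Gaussian elimination, these substitutions act transitively
on the dense set $\{\Delta_1\cdots\Delta_n\ne0\}$, so $\pi$ has no zero
there. Hence, up to a scalar, $\pi$ is a product of powers of the
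$\Delta_i$. By Proposition \ref{prop:key} it vanishes at
$\diag(1,\dots,1,0,0)$, so $\Delta_n$ or $\Delta_{n-1}$ is a factor. Since
$\deg\pi=n$, the only possibilities are
$$\Delta_n=\sum_jx_{1j}\frac{\partial\tdet_n}{\partial x_{1j}}
\qquad\text{and}\qquad
\Delta_1\Delta_{n-1}=x_{11}\frac{\partial\tdet_n}{\partial x_{nn}}.$$
Both lie in $T_0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:smooth}}
Let $\mathcal Y$ be any closed subscheme with
$\Det_n\subset\mathcal Y\subset\cZ_n$. By Lemma \ref{lem:orbit},
$$\dim\Det_n\le\dim_{[\tdet_n]}\mathcal Y\le\dim T_{[\tdet_n]}\mathcal Y
\le\dim T_0-1=\dim\Det_n.$$
Equality holds throughout. Thus $\mathcal Y$ is smooth at $[\tdet_n]$, and
its unique component through this point contains $\Det_n$ and has the same
dimension, so it is $\Det_n$. By \eqref{eq:chain}, this proves (2).

Proposition \ref{prop:key} shows that $x_{11}^n\notin T$, so $U_n\ne0$.
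Part (1) now follows from \eqref{eq:chain}, the degree count in
\S\ref{sec:eq} and Lemma \ref{lem:weight}, with $k=2n-2$, $d=n$ and
$r=2n^2-4n-1$. \qed

\end{document}
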